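\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Pj{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\J{{\mathcal J}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\Rc{{\mathcal R}}
\def\af{{\mathfrak a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Residue currents of arbitrary ideals and of flat families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for a residue current whose annihilator is an
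arbitrary given ideal of holomorphic functions. It involves only minors of
the matrices in a free resolution and the Coleff--Herrera products of one
regular sequence, and the Andersson--Wulcan current is its mean value over
the choice of minors. We then prove, by a construction that avoids resolution
of singularities, that a holomorphic family of ideals is flat if and only if
it has residue currents that depend continuously on the parameter. As an
application, flat families of overdetermined systems of differential
equations with constant coefficients can be solved continuously in the
parameter.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dickenstein--Sessa \cite{DS} and Passare \cite{P}, a
holomorphic function lies in a complete intersection ideal exactly when it
annihilates the Coleff--Herrera product \cite{CH} of the generators. Andersson
and Wulcan \cite{AW} removed the hypothesis on the ideal. From a Hermitian free
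resolution $(E,f)$ of any ideal $J$ they obtained currents $U$ and $R$ such
that $(f-\dbar)U=I-R$ and $\ann R=J$. The first identity is what allows $R$ to
be inserted in integral formulas. It has led to division formulas and a residue
version of the fundamental principle \cite{AW}, and to Koppelman formulas on
singular spaces \cite{AS}.

The current $R$ is defined by an analytic continuation whose existence rests on
Hironaka's theorem, and it is hard to compute. Wulcan \cite{W} determined its
shape for cellular resolutions of monomial ideals, and found the nonvanishing
entries when the ideal is generic. One motive given in \cite{W} is that
questions about general ideals can often be specialized to monomial ones.
L\"ark\"ang \cite{L} later expressed the current of a Cohen--Macaulay ideal by a
Coleff--Herrera product, which was used in \cite{LW} for Artinian monomial
ideals; for explicit duality theorems in pure dimension see \cite{Lu,L2}.
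Residue currents that do not depend on Hironaka's theorem were found by Mazzilli
\cite{M1,M2} for complete intersections, and by L\"ark\"ang and Mazzilli
\cite{LM} for Cohen--Macaulay ideals. Two questions remain. Is there a formula
for a general ideal, embedded primes included? And can residue currents follow
an ideal through a specialization? We answer both.

The formula is the subject of Section~\ref{general}. One can choose a regular
sequence $g_1,g_2,\ldots$, where $g_k$ is a combination of minors of $f_k$, and
Cramer's rule then gives holomorphic matrices $s_k$ with $f_ks_kf_k=g_kf_k$.
Theorem~\ref{formula} states that
\begin{equation}\label{intro}
R_k=(g_{k+1}-f_{k+1}s_{k+1})\,s_k\cdots s_1\;
\frac{1}{g_{k+1}}\,\dbar\frac1{g_k}\wedge\ldots\wedge\dbar\frac1{g_1}
\end{equation}
are the components of a current with the two properties above. By
Theorem~\ref{mean}, the Andersson--Wulcan current for trivial metrics, which is
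the one studied in \cite{W}, is the mean value of \eqref{intro} over the choice
of minors.

For the classical currents the answer to the second question is negative. Even
$\dbar(1/(z^3-t))$ is unbounded as $t\to0$. Our main result,
Theorem~\ref{main}, is that every continuous family of resolutions nevertheless
has a continuous family of residue currents, globally, and with any prescribed
residue current on one fibre. This property characterizes flat families,
Theorem~\ref{flat}. Thus residue currents can be chosen continuously on the
whole Hilbert scheme, and every polynomial ideal has a residue current that is
joined by a path to the current in \cite{W} of its initial monomial ideal. The
construction is elementary, and so it also extends the results of
\cite{M2,LM} to all ideals. The price is that the currents are not canonical
and in general not pseudomeromorphic; Example~\ref{cubic} shows that the latter
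cannot be avoided.

The technical part is Proposition~\ref{division}, a version with parameters of
Malgrange's theorem \cite{Mal} on division of distributions, for holomorphic
matrices. It is proved in Section~\ref{proofof}, and its one-variable step
builds on an idea of Mazzilli \cite{M1}. Uniform division of \emph{holomorphic}
functions in flat families goes back to Douady \cite{D} and Galligo \cite{G};
see also \cite{DFT}. In Section~\ref{pde} we apply Theorem~\ref{main} to systems
of differential equations.

\section{Preliminaries and background}\label{prelim}

Let $X$ be a complex manifold of dimension $n$ and let
\begin{equation}\label{complex}
0\to E_N\stackrel{f_N}{\longrightarrow}\cdots
\stackrel{f_2}{\longrightarrow}E_1\stackrel{f_1}{\longrightarrow}E_0
\end{equation}
be a complex of holomorphic vector bundles of ranks $r_k$. We put $E_k=0$ for
$k>N$. We call \eqref{complex} a \emph{resolution} if the complex of sheaves is
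exact at $\Ok(E_k)$ for all $k\ge1$, and we write $\J\subset\Ok(E_0)$ for the
image of $f_1$. Ideals correspond to $r_0=1$, but we allow any $r_0$.

Let $\A^j$ be the direct sum of the sheaves of $E_k$-valued $(0,q)$-currents
with $q-k=j$. We let $f$ act on the coefficients, so that it commutes with
$\dbar$, and put $\nabla=f+(-1)^j\dbar$ on $\A^j$. Then $\nabla^2=0$. For a
resolution, the Dolbeault lemma shows that the only cohomology sheaf of
$\A^\bullet$ is $\Ok(E_0)/\J$, in degree $0$. Since the $\A^j$ are fine, the
complex of global sections of $\Hom(E_\ell,\A^\bullet)$ is exact in negative
degrees.

By a \emph{residue current} of a resolution we mean a section $R$ of
$\Hom(E_0,\A^0)$ such that
\begin{equation}\label{axioms}
Rf_1=0\quad\text{and}\quad \nabla U=I-R
\end{equation}
for some section $U$ of $\Hom(E_0,\A^{-1})$. In terms of the components $R_k$
and $U_k$ with values in $E_k$, the second identity reads
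\begin{equation}\label{components}
f_1U_1=I-R_0,\qquad f_{k+1}U_{k+1}=\dbar U_k-R_k,\quad k\ge1.
\end{equation}
The duality principle $\ann R=\J$ follows from \eqref{axioms}. Indeed, $R$
annihilates $\J$, and if $R\phi=0$ for a holomorphic germ $\phi$, then
$\phi=\nabla(U\phi)$, so that its class in $\Ok(E_0)/\J$ vanishes.

The generic rank of $f_k$ in a resolution is $\rho_k=r_k-r_{k+1}+\cdots$. Let
$I_k$ be the ideal of $\rho_k\times\rho_k$ minors of $f_k$, the unit ideal if
$\rho_k=0$, and let $Z_k$ be its zero set. The Buchsbaum--Eisenbud theorem
\cite[Theorem~20.9]{E} gives
\begin{equation}\label{BE}
\codim Z_k\ge k.
\end{equation}
In local frames, let $A\colon\C^{\rho_k}\to E_k$ and
$B\colon E_{k-1}\to\C^{\rho_k}$ be constant matrices, and put
\begin{equation}\label{cramer}
g=\det(Bf_kA),\qquad s=A\,\adj(Bf_kA)\,B.
\end{equation}
Then
\begin{equation}\label{split}
f_ksf_k=gf_k.
\end{equation}
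To see this at a point where $g\neq0$, factor $f_k$ through $\C^{\rho_k}$; the
identity then extends by continuity in $A$, $B$ and the point, and where the
rank of $f_k$ drops it follows by continuity from the generic points. Every
minor is of the form \eqref{cramer}, and \eqref{split} is linear in $(g,s)$.
Hence each $g\in I_k$ has an $s$ satisfying \eqref{split}.

Suppose that $f_1$ is generically surjective and that the $E_k$ have Hermitian
metrics. Let $\sigma_k$ be the minimal inverse of $f_k$, which is smooth outside
$Z_k$. Generically $\sigma_{k+1}\sigma_k=0$. Put $u_1=\sigma_1$ and
$u_{k+1}=\sigma_{k+1}\dbar u_k$. The \emph{Andersson--Wulcan currents} are
$U^{AW}=|h|^{2\lambda}u|_{\lambda=0}$ and $R^{AW}=I-\nabla U^{AW}$, where
$h\not\equiv0$ is holomorphic and vanishes on the $Z_k$. They satisfy
\eqref{axioms} by \cite[Proposition~2.2 and Theorem~3.1]{AW}. With our
conventions the $k$th components differ from those in \cite{AW} by the sign
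$(-1)^{k(k-1)/2}$.

In Section~\ref{general} we use some facts about pseudomeromorphic currents,
see \cite{AW2,AW3}. This class contains $U^{AW}$. It is preserved by $\dbar$, by
multiplication with smooth forms, by direct images under projections
$X\times Y\to X$ that are proper on the support, and by
\[
\mu\mapsto\frac1g\,\mu=\lim_{\epsilon\to0}\chi(|g|^2/\epsilon)\,\frac{\mu}{g},
\]
where $g$ is holomorphic and $\chi$ is smooth, $0$ near $0$ and $1$ near
$\infty$. By the \emph{dimension principle}, a pseudomeromorphic
$(0,q)$-current vanishes if it has support on a variety of codimension $>q$.
Suppose that
\begin{equation}\label{regular}
\codim\{g_1=\cdots=g_k=0\}\ge k,\qquad k=1,\ldots,N,
\end{equation}
and put $g_{N+1}=1$. Then the Coleff--Herrera products
\begin{equation}\label{CHflag}
\mu_k=\frac1{g_{k+1}}\,\dbar\frac1{g_k}\wedge\ldots\wedge\dbar\frac1{g_1},
\qquad k=0,\ldots,N,
\end{equation}
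satisfy
\begin{equation}\label{flag}
g_1\mu_0=1,\qquad g_{k+1}\mu_k=\dbar\mu_{k-1},\qquad
g_1\mu_k=\cdots=g_k\mu_k=0\quad(k\ge1),
\end{equation}
and $\ann\mu_k=(g_1,\ldots,g_k)$, see \cite{DS,P} and \cite[Section~2]{AW2}.

\section{General ideals}\label{general}

Let \eqref{complex} be a resolution. Locally there are $g_k\in I_k$ that satisfy
\eqref{regular}. Indeed, by \eqref{BE} a generic linear combination of the
minors of $f_k$ does not vanish identically on any component of codimension
$k-1$ of $\{g_1=\cdots=g_{k-1}=0\}$. For polynomial matrices the same choice
works on all of $\C^n$. Thus the following theorem applies to every resolution.

\begin{thm}\label{formula}
Let $g_k$ be holomorphic functions and $s_k\colon E_{k-1}\to E_k$ holomorphic
morphisms with $f_ks_kf_k=g_kf_k$ for $1\le k\le N$, and put $g_{N+1}=1$,
$s_{N+1}=0$. Let $\mu_k$ be any $(0,k)$-currents that satisfy \eqref{flag}, for
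instance \eqref{CHflag} if \eqref{regular} holds. Put $a_0=I$,
\[
a_k=s_k\cdots s_1,\qquad b_k=(g_{k+1}-f_{k+1}s_{k+1})\,a_k.
\]
Then the currents
\begin{equation}\label{UR}
U_k=a_k\,\mu_{k-1},\qquad R_k=b_k\,\mu_k
\end{equation}
satisfy \eqref{axioms}. In particular $\ann R=\J$.
\end{thm}

\begin{proof}
We have $f_{k+1}U_{k+1}+R_k=g_{k+1}a_k\mu_k$. By \eqref{flag} this is $I$ if
$k=0$ and $\dbar U_k$ if $k\ge1$, which proves \eqref{components}.

Let $\phi$ be a germ of $\J$. We claim that
\begin{equation}\label{claim}
a_k\phi\in\im f_{k+1}+(g_1,\ldots,g_k)\Ok(E_k).
\end{equation}
This is clear for $k=0$. Suppose that $a_{k-1}\phi\equiv f_k\psi$ modulo
$(g_1,\ldots,g_{k-1})$. Then $a_k\phi\equiv s_kf_k\psi$ modulo the same ideal,
and $s_kf_k\psi-g_k\psi$ belongs to $\ker f_k=\im f_{k+1}$. This proves
\eqref{claim}. Now $g_{k+1}-f_{k+1}s_{k+1}$ vanishes on $\im f_{k+1}$. Hence the
entries of $b_k\phi$ lie in $(g_1,\ldots,g_k)$, and so $R_k\phi=0$.
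\end{proof}

As in \cite{W} and \cite{AW2}, the current decomposes the ideal.

\begin{cor}\label{primary}
Suppose that \eqref{regular} holds. Then, at each point,
\[
\J=Q_0\cap\cdots\cap Q_N,\qquad
Q_k=\{\phi;\ b_k\phi\in(g_1,\ldots,g_k)\Ok(E_k)\},
\]
and all associated primes of $Q_k$ have codimension $k$.
\end{cor}

\begin{proof}
With the choice \eqref{CHflag} we have $Q_k=\ann R_k$. Moreover
$\Ok(E_0)/Q_k$ embeds in a free module over $\Ok/(g_1,\ldots,g_k)$, which is
unmixed.
\end{proof}

\begin{remark}
That a module of finite projective dimension embeds in a direct sum of
quotients by regular sequences is a theorem of Hochster and Yao \cite{HY}; here
the embedding is written down. If $\J$ is a Cohen--Macaulay ideal of codimension
$N$, the $g_k$ lie in $\J$, and the $s_k$ come from null-homotopies of the
$g_k$, then $a_N$ is the last map of a morphism from the Koszul complex, up to
sign and modulo the $g_k$. In that case \eqref{UR} is the formula of \cite{L}.
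\end{remark}

We next compute $R^{AW}$. Assume that the $E_k$ are trivial bundles with the
trivial metrics, and that $f_1$ is generically surjective. Let $G_k$ be the
vector space of pairs $(A,B)$ as in \eqref{cramer}, and let
$G=G_1\times\cdots\times G_N$. Then \eqref{cramer} defines $g_k$ and $s_k$ on
$X\times G$. Let $\nu_k$ be a smooth volume form on $G_k$, with compact support
and total mass $1$, that is invariant under the unitary groups of $E_k$ and
$E_{k-1}$. Put $\nu=\nu_1\wedge\ldots\wedge\nu_N$, and let
$\pi\colon X\times G\to X$ be the projection.

\begin{thm}\label{mean}
The functions $g_k$ satisfy \eqref{regular} on $X\times G$. If $U$ and $R$ are
given on $X\times G$ by \eqref{CHflag} and \eqref{UR}, then
\[
U^{AW}=\pi_*(U\wedge\nu),\qquad R^{AW}=\pi_*(R\wedge\nu).
\]
\end{thm}

\begin{proof}
The points $z\in X$ that lie in exactly $i$ of the sets $Z_1,\ldots,Z_k$ form a
set of codimension $\ge i$, by \eqref{BE}. Over such a point, $k-i$ of the
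functions $g_1,\ldots,g_k$ are nonzero polynomials in disjoint groups of
variables. This gives \eqref{regular}.

We claim that the smooth functions
\[
\sigma_k^\epsilon(z)=\int_{G_k}\chi(|g_k|^2/\epsilon)\,\frac{s_k}{g_k}\,\nu_k
\]
tend to $\sigma_k$ in $C^\infty(X\setminus Z_k)$. Locally outside $Z_k$ we can
write $f_k=v(z)f^0w(z)$, where $v$ and $w$ are holomorphic and invertible and
$f^0$ is a constant matrix with an identity block of size $\rho_k$ and zeros
elsewhere. In the variables $wA$ and $Bv$, the function $g_k$ is a product of
two determinants in independent variables. So it does not depend on $z$, and
$1/g_k$ is locally integrable. The dependence on $z$ is now in smooth factors,
and hence $\sigma_k^\epsilon$ tends in $C^\infty$ to
$\tau=\int (s_k/g_k)\,\nu_k$. By \eqref{split}, $f_k\tau f_k=f_k$. Fix $z$, and
let $\iota$ be the unitary map that is $-1$ on $\ker f_k$ and $1$ on its
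orthogonal complement. Replacing $A$ by $\iota A$ preserves $\nu_k$ and $g_k$,
and replaces $s_k$ by $\iota s_k$. Thus $\iota\tau=\tau$, that is,
$\im\tau\perp\ker f_k$. In the same way $\tau$ vanishes on $(\im f_k)^\perp$.
So $\tau=\sigma_k$, as claimed.

The map $\mu\mapsto\pi_*(\mu\wedge\nu)$ commutes with $f$ and $\dbar$. It is
therefore enough to prove that $V_k=\pi_*(U_k\wedge\nu)$ equals $U_k^{AW}$. We
use induction, interpreting $\dbar U_0$, $\dbar V_0$ and $\dbar U^{AW}_0$ as
$I$. We have $U_{k+1}=(s_{k+1}/g_{k+1})\dbar U_k$, and $U_k$ does not depend on
the variables in $G_{k+1}$. Hence, outside $Z_{k+1}$,
\[
V_{k+1}=\lim_{\epsilon\to0}\sigma^\epsilon_{k+1}\dbar V_k
=\sigma_{k+1}\dbar U_k^{AW}.
\]
For $k\ge1$ we have $\sigma_{k+1}u_k=0$, and so
$\sigma_{k+1}\dbar(|h|^{2\lambda}u_k)=|h|^{2\lambda}u_{k+1}$. Thus the right-hand
side equals $U^{AW}_{k+1}$ outside $Z_{k+1}$; for $k=0$ this is clear. The
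pseudomeromorphic $(0,k)$-current $V_{k+1}-U_{k+1}^{AW}$ therefore has support
on $Z_{k+1}$, and it vanishes by \eqref{BE} and the dimension principle.
\end{proof}

The idea of averaging has precedents. Bochner--Martinelli currents are compared
with Coleff--Herrera products by averaging in \cite{PTY}. The minimal inverse is
a weighted mean of inverses of submatrices by a formula of Berg \cite{Be}, which
was applied to monomial ideals in \cite{EMO}.

\begin{ex}
In $\C^3$ with coordinates $x,y,z$, put $w=y-t$ and $J_t=(xz,xw,yz,yw)$. For
$t\neq0$ this is the ideal of two skew lines, and $J_0$ is a monomial ideal with
an embedded point. For each $t$ a resolution is given by
\[
f_1=\begin{bmatrix}xz&xw&yz&yw\end{bmatrix},\quad
f_2=\begin{bmatrix}y&0&w&0\\0&y&-z&0\\-x&0&0&w\\0&-x&0&-z\end{bmatrix},\quad
f_3=\begin{bmatrix}-w\\z\\y\\-x\end{bmatrix}.
\]
Take $(g_1,g_2,g_3)=(yw,xz,z-x)$, $s_1=[0\ 0\ 0\ 1]^T$ and $s_3=[0\ 1\ 0\ 1]$.
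Let $s_2$ be a solution of $f_2s_2=g_2I-[1\ 0\ 0\ 0]^Tf_1$ with last column
$[0\ {-z}\ {-y}\ 0]^T$. Then $R_0=R_1=0$, and
\[
R_2=[-zw\ \ 0\ \ xy\ \ 0]^T\,\frac1{z-x}\,\dbar\frac1{xz}\wedge\dbar\frac1{yw},
\qquad
R_3=-z\,\dbar\frac1{z-x}\wedge\dbar\frac1{xz}\wedge\dbar\frac1{yw}.
\]
Thus $\ann R_3=(x,z,yw)$. If $t\ne0$, then $\ann R_2=J_t$, and $R_3$ has support
at two points, one on each line. At $t=0$ these points merge into the embedded
component, and Corollary~\ref{primary} gives $J_0=(y,xz)\cap(x,z,y^2)$.
\end{ex}

\section{Flat families of ideals}\label{families}

Let $T$ be a locally compact metrizable space, and let $\Rc$ be the sheaf of
continuous functions on $T\times X$ that are holomorphic in $z\in X$. A
\emph{continuous family of resolutions} is a complex \eqref{complex} of vector
bundles over $T\times X$, with transition functions and morphisms given by
matrices over $\Rc$, whose restriction to each fibre $\{t\}\times X$ is a
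resolution.

A family of currents $\xi_t$ on the fibres is \emph{continuous} if, in local
frames, $t\mapsto\xi_t.\theta$ is continuous for every test form $\theta$. By
the Banach--Steinhaus theorem, $|\xi_t.\theta|\le C\|\theta\|_{C^L}$ locally
uniformly in $(t,z)$ for some $L$. Such a family remains continuous when it is
differentiated in $z$, or multiplied by a function whose $z$-derivatives of
order $\le L$ are continuous in $(t,z)$.

\begin{ex}\label{cubic}
Consider $\Ok\to\Ok$ with $f_1=z^3-t$ in $\C$. The Coleff--Herrera current is
$\dbar(1/(z^3-t))$. On a test form that equals $\bar z\,dz$ near the origin it
takes, for small $t\ne0$, the value
\[
2\pi i\sum_{\zeta^3=t}\frac{\bar\zeta}{3\zeta^2}=2\pi i\,\frac{|t|^{2/3}}{t},
\]
which is unbounded. No other pseudomeromorphic choice exists for $t\neq0$.
Indeed, such a residue current has $R_0=0$ by the dimension principle, and $R_1$
is annihilated by $f_1$ and $\bar f_1$, so it is a measure. Then
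$U_1-1/f_1$ has finite support and its $\dbar$ is a measure, so it vanishes. On
the other hand, Mazzilli's current \cite{M1}
\[
U_t=\frac16\,\frac{\partial^3}{\partial\bar z^3}\,
\frac{\bar z^3-\bar t}{z^3-t}
\]
solves $f_1U_t=1$, and it is continuous in $t$ by dominated convergence.
\end{ex}

\begin{prop}\label{division}
Let \eqref{complex} be a continuous family of resolutions, let $H$ be a vector
bundle with transition functions in $\Rc$, and let $\ell\ge1$. Let $\eta$ be a
continuous family of $\Hom(E_\ell,H)$-valued $(0,q)$-currents with
$\eta f_{\ell+1}=0$. Then there is a continuous family $\xi$ of
$\Hom(E_{\ell-1},H)$-valued $(0,q)$-currents such that
\[
\xi f_\ell=\eta.
\]
Any solution on one fibre is the restriction of such a family.
\end{prop}

We postpone the proof to Section~\ref{proofof} and turn to our main result.

\begin{thm}\label{main}
Let \eqref{complex} be a continuous family of resolutions over $T\times X$. Then
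there are continuous families of currents $U_t$ and $R_t$ on $X$ such that
\[
\nabla U_t=I-R_t,\qquad \ann R_t=\J_t\qquad\text{for all } t\in T.
\]
If $U'$ and $R'$ satisfy \eqref{axioms} on the fibre over $t_0$, then one can
arrange that $U_{t_0}=U'$ and $R_{t_0}=R'$.
\end{thm}

\begin{proof}
Let $\iota_\ell\colon\Ok(E_\ell)\to\A^{-\ell}$ be the inclusion, so that
$\iota_0=I$ and $\nabla\iota_\ell=\iota_{\ell-1}f_\ell$. We will find continuous
families $U^\ell$ of sections of $\Hom(E_\ell,\A^{-\ell-1})$ such that
\begin{equation}\label{descent}
U^{\ell-1}f_\ell=\iota_\ell-\nabla U^\ell,\qquad 1\le\ell\le N.
\end{equation}
Start with $U^N=0$. Suppose that $U^N,\ldots,U^\ell$ have been found, and put
$\eta=\iota_\ell-\nabla U^\ell$. Then $\eta f_{\ell+1}=0$. This is trivial if
$\ell=N$, and otherwise
\[
\eta f_{\ell+1}=\iota_\ell f_{\ell+1}-\nabla(\iota_{\ell+1}-\nabla U^{\ell+1})=0.
\]
If $\ell\ge1$, Proposition~\ref{division}, applied to each component, gives
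$U^{\ell-1}$. When $\ell=0$ we put $U=U^0$ and $R=\eta$. Then \eqref{axioms}
holds on each fibre, and hence $\ann R_t=\J_t$.

For the last statement we extend $U'^0=U'$ to a solution of \eqref{descent} on
the fibre over $t_0$, now by increasing induction. The section
$\iota_\ell-U'^{\ell-1}f_\ell$ is $\nabla$-closed. For $\ell=1$ this follows from
\eqref{axioms}, and for $\ell\geq2$ from the previous step. It has negative
degree, so it equals $\nabla U'^\ell$ for a global section $U'^\ell$. Moreover
$U'^N=0$, since $\A^{-N-1}=0$. By the last part of Proposition~\ref{division},
each $U^{\ell-1}$ above can now be chosen to restrict to $U'^{\ell-1}$.
\end{proof}

Locally one can take the currents to be of the closed form \eqref{UR}, see
Remark~\ref{explicit}. For holomorphic families Theorem~\ref{main} has a
converse.

\begin{thm}\label{flat}
Let $T$ be a reduced complex space, let $\J\subset\Ok_{T\times X}^{\oplus r}$ be
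coherent, and let $\J_t\subset\Ok_X^{\oplus r}$ be generated by its restriction
to $\{t\}\times X$. The following are equivalent.
\begin{enumerate}
\item[(i)] The sheaf $\F=\Ok^{\oplus r}/\J$ is flat over $T$.
\item[(ii)] Near each point of $T\times X$ there is a continuous family $R_t$ of
matrices of currents such that $\ann R_t=\J_t$ for all $t$.
\end{enumerate}
\end{thm}

\begin{proof}
A flat $\F$ has locally a finite free resolution, and it restricts to a
resolution on each fibre. So (i) implies (ii) by Theorem~\ref{main}.

Assume (ii), first when $T$ is a disc. Let $K$ be the submodule of the stalk
$\F_{(0,x)}$ of elements annihilated by a power of $t$, and let $\phi$ represent
an element of $K$. Then $R_t\phi(t,\cdot)=0$ near $x$ for small $t\ne0$, and by
continuity also for $t=0$. Hence $\phi(0,\cdot)\in\J_0$, which means that the
class of $\phi$ lies in $t\F_{(0,x)}$. It follows that $K=tK$, so $K=0$ by
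Nakayama's lemma. Thus $\F$ is flat.

In general (ii) is preserved by pullback along holomorphic maps from a disc to
$T$, so all these pullbacks of $\F$ are flat. By \cite{HLT}, for each point
$(t_0,x)$ there is a germ of a closed subspace $T'\subset T$ at $t_0$, such that
a base change makes $\F$ flat at that point if and only if it factors through
$T'$. Since $T'$ contains every germ of a curve and $T$ is reduced, $T'=T$.
\end{proof}

\begin{cor}
The closed subschemes of $\Pj^n$ with a given Hilbert polynomial have residue
currents that depend continuously on the point of the Hilbert scheme. In
particular, their orders are bounded in terms of $n$ and the Hilbert polynomial.
\end{cor}

\begin{proof}
The reduced Hilbert scheme $T$ is projective and the universal family is flat.
So its structure sheaf has a finite resolution by vector bundles on
$T\times\Pj^n$, which is a resolution on each fibre. Apply Theorem~\ref{main}
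and the compactness of $T\times\Pj^n$.
\end{proof}

\begin{cor}
Let $J\subset S=\C[z_1,\ldots,z_n]$ be a nonzero proper ideal with initial
monomial ideal $M$, and let $J_t$ be a Gr\"obner degeneration, defined by a
positive integer weight, with $J_1=J$ and $J_0=M$. Let $R^{AW}$ be the current
of a cellular resolution of $S/M$, as in \cite{W}. Then the ideals $J_t$,
$t\in\C$, have a continuous family of residue currents that equals $R^{AW}$ at
$t=0$.
\end{cor}

\begin{proof}
The degeneration is a positively graded $S[t]$-module that is free over $\C[t]$,
see \cite[Section~15.8]{E}. Its minimal resolution restricts to a resolution on
each fibre, and to the minimal one at $t=0$. The cellular resolution is
isomorphic to the sum of the minimal one and a trivial complex. After adding
this trivial complex to the family we can apply Theorem~\ref{main}.
\end{proof}

\section{Proof of Proposition~\ref{division}}\label{proofof}

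The equation $\xi f_\ell=\eta$ is linear over functions of $(t,z)$, so local
solutions can be patched by a partition of unity. To prescribe the solution over
$t_0$, extend the given solution to any continuous family $\xi^0$ and replace
$\eta$ by $\eta-\xi^0f_\ell$. It is then enough to find a solution that vanishes
over $t_0$ when $\eta$ does.

We may therefore work at a point $(t_1,0)\in T\times\C^n$, with trivial bundles,
and with one coefficient of the forms and one row at a time. We write $\Rc$ also
for the stalk. Let $M$ be the $\Rc$-module of germs of continuous families of
distributions, or the submodule of those that vanish over $t_0$. The argument is
the same in both cases. For any $\Rc$-module $M'$ let $H^j(M')$ be the
cohomology of the complex of row vectors
\[
M'^{\,r_0}\to M'^{\,r_1}\to\cdots\to M'^{\,r_N}\to0,\qquad \xi\mapsto\xi f.
\]
We must prove that $H^\ell(M)=0$ for $\ell\ge1$.

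The numbers $\rho_k$ do not depend on $t$. Let $I_k\subset\Rc$ now be generated
by the $\rho_k\times\rho_k$ minors of $f_k$, and put
$\af_k=I_kI_{k+1}\cdots I_N$. Since \eqref{split} holds on each fibre, every
$g\in I_k$ has an $s$ with entries in $\Rc$ that satisfies \eqref{split}.

\begin{lma}\label{kill}
If $1\le k\le j$, then $\af_kH^j(M')=0$ for every $\Rc$-module $M'$.
\end{lma}

\begin{proof}
We may assume that $j\le N$. Take $g\in I_j$ and $g'\in I_{j+1}$, with
corresponding matrices $s$ and $s'$; here $I_{N+1}=\Rc$ and $s'=0$ if $j=N$. At a
generic point of any fibre, the image of $g-sf_j$ lies in
$\ker f_j=\im f_{j+1}$. Hence
\[
(g'-f_{j+1}s')(g-sf_j)=0
\]
there, and so everywhere. If $\eta f_{j+1}=0$, multiplication by $\eta$ from the
left gives $gg'\eta=(g'\eta s)f_j$. Finally, $\af_k\subset I_jI_{j+1}$.
\end{proof}

By \eqref{BE}, the zero set of $\af_k$ in the fibre over $t_1$ has codimension
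$\ge k$. For $k>n$ it is empty, and we put $P_k=1\in\af_k$. After a generic
linear change of coordinates we may assume, for all $k\le n$, that it meets the
subspace $\{z_{k+1}=\cdots=z_n=0\}$ at most in the origin.

\begin{lma}\label{prepare}
For $k\le\min(n,N)$ there is $P_k\in\af_k$ that is a monic polynomial in $z_k$
whose coefficients depend only on $t,z_{k+1},\ldots,z_n$.
\end{lma}

\begin{proof}
Write $z'=(z_1,\ldots,z_k)$ and $z''=(z_{k+1},\ldots,z_n)$, and let
$h_1,\ldots,h_m$ generate $\af_k$. By the Nullstellensatz there is $d\ge1$ such
that $z_1^d,\ldots,z_k^d$ belong to the ideal generated by the $h_l(t_1,z',0)$.
Let $\mathcal B$ be the Banach algebra of power series in $z'$ that converge
absolutely on a closed polydisc. We take the polydisc so small that these
relations hold in $\mathcal B$, and that the $h_l(t,\cdot,z'')$ belong to
$\mathcal B$, continuously in $(t,z'')$ and holomorphically in $z''$. Let $V$ be
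spanned by the monomials $e_1=1,e_2,\ldots$ in $z'$ with all exponents $<d$. The
operator
\[
\Phi(t,z'')\colon\mathcal B^m\oplus V\to\mathcal B,\qquad
(c,v)\mapsto v+\sum c_lh_l(t,\cdot,z''),
\]
has a bounded right inverse $\Psi$ at $(t_1,0)$, since each element of
$\mathcal B$ can be split boundedly and linearly as $v+\sum z_j^d\beta_j$. Nearby
it has the right inverse $\Psi(\Phi\Psi)^{-1}$, which is continuous in $(t,z'')$
and holomorphic in $z''$. Applying it to the functions $z_ke_i$, we find
\[
z_ke_i\equiv\sum_jA_{ij}(t,z'')e_j\mod\af_k.
\]
By Cramer's rule $P_k=\det(z_kI-A)$ satisfies $P_k=P_ke_1\in\af_k$.
\end{proof}

Fix a compact neighbourhood of $t_1$ and an open polydisc $\Delta$ about $0$
over which all the $P_k$ are defined. We call a continuous family of
distributions \emph{compact} if it has support in a fixed compact subset of
$\Delta$.

\begin{lma}\label{onevar}
Let $k\le\min(n,N)$ and let $\eta$ be a compact family. Then there is a compact
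family $\xi$ with $P_k\xi=\eta$, such that $P_i\xi=0$ for every $i>k$ with
$P_i\eta=0$. Moreover $\xi_t=0$ whenever $\eta_t=0$.
\end{lma}

\begin{proof}
Write $P=P_k$ and $D=\partial/\partial\bar z_k$, and let $L$ bound the order of
$\eta$. Put $K=L+2$ and $m=K\deg_{z_k}P$. The function $F=\bar P^K/P$ has
continuous $z$-derivatives up to order $L$, since $w\mapsto\bar w^K/w$ is of
class $C^{K-2}$. Let $\eta_0=\eta$, and for $j\ge1$ let $\eta_j$ be the
convolution of $\eta$, in the variable $z_k$, with the locally integrable
function $\bar z_k^{\,j-1}/(\pi(j-1)!\,z_k)$. Then $\eta_j$ is a continuous family
of order $\le L$, and $D\eta_j=\eta_{j-1}$. Let $\omega$ be a test function in
$\Delta$ that is $1$ near the support of $\eta$, and put
\begin{equation}\label{xi}
\xi=\frac{\omega}{m!}\sum_{j=0}^m(-1)^{m-j}\binom mj D^{m+j}(F\eta_j).
\end{equation}
This is a compact family. The function $\bar P^K$ is a monic polynomial of
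degree $m$ in $\bar z_k$. So the $m$-fold commutator of $D$ with multiplication
by $\bar P^K$ is the constant $m!$, that is,
\[
\sum_{j=0}^m(-1)^{m-j}\binom mj D^j\circ\bar P^K\circ D^{m-j}=m!.
\]
Since $P$ commutes with $D$, $PF=\bar P^K$ and $\eta_j=D^{m-j}\eta_m$, we get
$P\xi=\omega D^m\eta_m=\eta$. Finally, \eqref{xi} is linear in $\eta_t$ for each
$t$. It commutes with multiplication by $P_i$ for $i>k$, because $P_i$ does not
depend on $z_k$.
\end{proof}

If $k>n$, then $P_k=1$ and Lemma~\ref{onevar} holds with $\xi=\eta$. Put $M_0=M$
and
\[
M_k=\{\xi\in M;\ P_1\xi=\cdots=P_k\xi=0\}.
\]

\begin{lma}\label{coregular}
For $1\le k\le N$, multiplication by $P_k$ maps $M_{k-1}$ onto itself.
\end{lma}

\begin{proof}
Let $\eta\in M_{k-1}$. After shrinking the neighbourhood of $t_1$ and
multiplying by a cutoff function, we may assume that $\eta$ is a compact family
annihilated by $P_1,\ldots,P_{k-1}$. Lemma~\ref{onevar} gives $\xi$ with
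$P_k\xi=\eta$. We correct it for $j=k-1,\ldots,1$ in turn. Suppose that
$P_i\xi=0$ for $j<i<k$. Then $P_j\xi$ is annihilated by these $P_i$, and also by
$P_k$, since $P_kP_j\xi=P_j\eta=0$. By Lemma~\ref{onevar} there is $\xi'$ with
$P_j\xi'=P_j\xi$ and $P_i\xi'=0$ for $j<i\le k$. Now $\xi-\xi'$ is annihilated by
$P_j,\ldots,P_{k-1}$, and $P_k(\xi-\xi')=\eta$.
\end{proof}

We can now finish the proof. By Lemma~\ref{coregular} the sequence
\[
0\to M_k\to M_{k-1}\stackrel{P_k}{\longrightarrow}M_{k-1}\to0
\]
is exact, and hence so is
\[
H^j(M_{k-1})\stackrel{P_k}{\longrightarrow}H^j(M_{k-1})\to H^{j+1}(M_k).
\]
If $j\ge k$, the first map is zero by Lemma~\ref{kill}, so the second is
injective. For $\ell\ge1$ we obtain injections
\[
H^\ell(M)\hookrightarrow H^{\ell+1}(M_1)\hookrightarrow\cdots
\hookrightarrow H^{\ell+N}(M_N)=0.
\]
This proves Proposition~\ref{division}.

\begin{remark}\label{explicit}
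The lemmas also give the closed formula with parameters. Take $g_k=P_k\in I_k$,
with corresponding matrices $s_k$ over $\Rc$. By Lemma~\ref{coregular} we can
solve $P_1\mu_0=1$, and then successively $P_{k+1}\mu_k=\dbar\mu_{k-1}$ with
coefficients in $M_k$, where $P_{N+1}=1$. Indeed, $\dbar\mu_{k-1}$ is
annihilated by $P_1,\ldots,P_{k-1}$, and $P_k\dbar\mu_{k-1}=\dbar(P_k\mu_{k-1})=0$.
The $\mu_k$ are continuous families that satisfy \eqref{flag}, and they are
obtained by finitely many applications of \eqref{xi}. By Theorem~\ref{formula},
\eqref{UR} is then a continuous family of residue currents. Neither this
construction nor the proof of Theorem~\ref{main} uses resolution of
singularities. When $T$ is a point, we thus get an elementary residue current
for an arbitrary ideal.
\end{remark}

\section{Differential equations with parameters}\label{p de}\label{pde}

Let $f_k(t,\cdot)$ be matrices of homogeneous polynomials in
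$\zeta_0,\ldots,\zeta_n$ of fixed degrees, with coefficients that are continuous
in $t\in T$. Suppose that for each $t$ they form a finite graded free
resolution. We put $\zeta_0=1$, and let $F_k(t)$ be the differential operator
obtained from the transpose of $f_k$ by substituting $-i\partial/\partial x_j$
for $\zeta_j$. Let $\Omega\subset\R^n$ be open and convex. For fixed $t$, the
theorem of Ehrenpreis, Malgrange and Palamodov \cite[Section~7.6]{H} states that
$F_1(t)u=v$ has a solution in $C^\infty(\Omega)$ whenever $v$ is smooth and
$F_2(t)v=0$. For a single equation, dependence on the coefficients can be
handled by the fundamental solutions in \cite[Section~7.3]{H2}. For systems we
have the following.

\begin{thm}\label{EP}
Let $t\mapsto v_t\in C^\infty(\Omega)^{r_1}$ be continuous, with $F_2(t)v_t=0$
for all $t$. Then there is a continuous map
$t\mapsto u_t\in C^\infty(\Omega)^{r_0}$ such that $F_1(t)u_t=v_t$. It can be
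chosen to pass through any given solution at one value of $t$.
\end{thm}

\begin{proof}
Let $K\subset\Omega$ be compact and convex, let $K'\subset\Omega$ be a compact
neighbourhood of $K$, and let $a\ge0$ be an integer. We first show that there
are $C$ and $b$, locally independent of $t$, such that
\begin{equation}\label{open}
\inf_{F_1(t)w=0}\|u-w\|_{C^a(K)}\le C\|F_1(t)u\|_{C^b(K')},
\end{equation}
where $u$ and $w$ range over $C^\infty(\Omega)^{r_0}$. By the Hahn--Banach
theorem it is enough to bound $|\langle\alpha,u\rangle|$ by the right-hand side,
when $\alpha$ is a distribution that vanishes on $\ker F_1(t)$ and satisfies
$|\langle\alpha,\cdot\rangle|\le\|\cdot\|_{C^a(K)}$.

Put $\phi(\zeta)=\langle\alpha,e^{i\langle x,\zeta\rangle}\rangle$ and
$p(\zeta)=\sup_{x\in K}\langle x,-\operatorname{Im}\zeta\rangle$. Then $p$ is
plurisubharmonic and Lipschitz, and $|\phi|\le C(1+|\zeta|)^ae^p$. Since
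$\alpha$ vanishes on all exponential polynomial solutions, every finite jet of
$\phi$ lies in the image of $f_1$. By Krull's theorem $\phi$ is a section of
$\J_t$.

The $f_k$ define a continuous family of resolutions on $\Pj^n$. Let $U_t$ be
given by Theorem~\ref{main}, and put $V=U_t\phi$ in $\C^n$. Then
$\nabla V=\phi$. Call a current $Y$ in $\C^n$ \emph{moderate} if
\[
|Y.\theta|\le C(1+|\zeta|)^Le^{p(\zeta)}\|\theta\|_{C^L}
\]
for all $\zeta$ and all test forms $\theta$ in the unit ball about $\zeta$. The
$U_t$ are currents on the compact manifold $\Pj^n$, locally bounded in $t$.
Hence $V$ is moderate, with constants independent of $\alpha$ and locally
independent of $t$.

A $\dbar$-closed moderate $(0,q)$-current $Y$, $q\ge1$, is $\dbar$ of a moderate
current, with control of the constants. Indeed, convolution with a cut-off
Bochner--Martinelli kernel gives $Y=\dbar Y'+Y''$, where $Y'$ is moderate and
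$Y''$ is a smooth closed form that is $O((1+|\zeta|)^Le^p)$. To $Y''$ we apply
H\"ormander's $L^2$ theorem \cite[Theorem~4.4.2]{H} with the weight
$2p+(L+n+1)\log(1+|\zeta|^2)$.

Starting from $W_{N+1}=0$, we can therefore solve
$\dbar W_k=V_k-f_{k+1}W_{k+1}$ with moderate $W_k$ for $k=N,\ldots,2$. The
right-hand sides are closed because $\dbar V_k=f_{k+1}V_{k+1}$. Then
$\psi=V_1-f_2W_2$ is holomorphic and moderate, and $f_1\psi=\phi$. By the
Paley--Wiener--Schwartz theorem, $\psi$ is the transform of a distribution
$\beta$ with support in $K$, and
$|\langle\beta,\cdot\rangle|\le C\|\cdot\|_{C^b(K')}$ with uniform $C$ and $b$.
Since $\langle\alpha,u\rangle=\langle\beta,F_1(t)u\rangle$, this proves
\eqref{open}.

The sets $\Sigma_t=\{u;\ F_1(t)u=v_t\}$ are nonempty, closed and convex. If
$u\in\Sigma_{t_0}$ and $u'\in\Sigma_t$, then \eqref{open} applied to $u-u'$ shows
that the distance from $u$ to $\Sigma_t$ in the seminorm $\|\cdot\|_{C^a(K)}$ is
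at most $C\|F_1(t)u-v_t\|_{C^b(K')}$. This tends to $0$ as $t\to t_0$, so
$t\mapsto\Sigma_t$ is lower semicontinuous. By Michael's theorem \cite{Mi}, a
lower semicontinuous family of nonempty closed convex subsets of a Fr\'echet
space, over a paracompact base, has a continuous selection through any given
point.
\end{proof}

In particular, each solution of $F_1(t_0)u=0$ deforms to solutions of the
neighbouring systems. For a Gr\"obner degeneration of a homogeneous ideal, this
applies to the solutions of the monomial systems described in
\cite[Section~5]{W}.

\begin{ex}
Theorem~\ref{EP} fails for families that are not flat. The system
\[
\frac{\partial u}{\partial x_1}=0,\qquad
\frac{\partial u}{\partial x_1}+t\,\frac{\partial u}{\partial x_2}=|t|^{1/2}
\]
is solvable for every $t\in\C$, but $|\partial u/\partial x_2|=|t|^{-1/2}$ when
$t\neq0$. The corresponding ideals are $(\zeta_1,\zeta_2)$ for $t\ne0$ and
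$(\zeta_1)$ for $t=0$.
\end{ex}

\end{document}
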